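\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{On what the rarefied gas experiments determine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Generalized Navier--Stokes--Fourier equations are commonly tested on speed of sound data, and the density dependence of their coefficients is inferred from the frequency/pressure scaling. We examine both steps for the thermodynamically admissible hyperbolic model with $N$ relaxing stresses and an arbitrary equation of state. The speed of sound on any frequency interval is shown to determine the absorption. If the dispersion polynomial is irreducible, at most $(N+1)4^N$ parameter sets share the same speed of sound. For a given equation of state the parameters are almost always unique, and within the 14-moment theory they are always unique. We then obtain necessary and sufficient conditions for the scaling. In the irreducible case it forces the ideal gas law, constant transport coefficients and $1/\rho$ dependence of the other coefficients. An explicit reducible family scales exactly although its transport coefficients depend on the density.
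\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

When the period of a sound wave approaches the relaxation times of a gas, the laws of Fourier and Navier--Stokes lose their accuracy. The resulting change in the speed of sound, measured for instance by Rhodes \cite{Rhodes}, is a standard benchmark for extended theories. Rational Extended Thermodynamics (RET) describes it with three adjustable relaxation times \cite{Arima,RS}. Non-equilibrium thermodynamics with internal variables (NET-IV) leads to equations of the same form, but leaves the coupling coefficients free \cite{KMSV}.

Kov\'acs \cite{K} fitted the seven free coefficients of NET-IV to the data of Rhodes. He observed that the speed of sound depends only on the ratio $\omega/p$ of frequency and pressure if the gas is ideal, the transport coefficients are constant, and the other coefficients are proportional to $1/\rho$. He described these conditions as requirements of the scaling, and left open the case of a general equation of state. Kov\'acs, Rogolino and Jou \cite{KRJ} restated the requirement and evaluated a further experiment. Neither paper proves the necessity. A proof needs the solution of an inverse problem: which coefficients are compatible with a given speed of sound? That problem is the subject of this paper.

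We linearize about a rest state $(\rho,T)$ and allow $N\ge1$ stress components:
\begin{equation}\label{model}
\begin{aligned}
\partial_t\rho'+\rho\,\partial_xv&=0,\\
\rho\,\partial_tv+\partial_x\big(p_\rho\rho'+p_TT'+\textstyle\sum_j\Pi_j\big)&=0,\\
\rho c_v\,\partial_tT'+\partial_xq+Tp_T\,\partial_xv&=0,\\
\tau_q\partial_tq+q+\lambda\,\partial_x\big(T'+T\textstyle\sum_jg_j\Pi_j\big)&=0,\\
\tau_j\partial_t\Pi_j+\Pi_j+\nu_j\,\partial_x(v+g_jq)&=0,\qquad j=1,\dots,N.
\end{aligned}
\end{equation}
Here $q$ is the heat flux, $\Pi_j$ are the viscous pressures and $g_j$ are real coupling coefficients. The derivatives $p_\rho,p_T$ of the pressure, the specific heat $c_v$, the conductivity $\lambda$, the viscosities $\nu_j$ and the relaxation times are positive. The $\tau_j$ are assumed pairwise distinct, and $\tau_q$ is unrestricted.

For $N=2$, with a deviatoric part $d$ and a spherical part $s$, this is the model of \cite{K} with $\nu=\nu_d$, $\eta=\nu_s$ and
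\begin{equation}\label{recip}
\beta_{12}=\nu g_d,\qquad \beta_{21}=-\lambda Tg_d,\qquad
\alpha_{12}=\eta g_s,\qquad \alpha_{21}=-\lambda Tg_s .
\end{equation}
These relations express the reciprocity that the second law imposes on the hyperbolic equations \cite[Sec.~2]{KMSV}. Without them, the terms $q\,\partial_x\Pi_j$ and $\Pi_j\partial_xq$ of the entropy balance do not combine into a divergence.

Define the equilibrium sound speed, the ratio of specific heats, the thermal diffusivity and the dimensionless couplings by
\[
c_0^2=p_\rho+\frac{Tp_T^2}{\rho^2c_v},\qquad \gamma=\frac{c_0^2}{p_\rho},\qquad
\chi=\frac{\lambda}{\gamma\rho c_v},\qquad G_j=g_jTp_T .
\]
We shall see that sound propagation depends only on the $3N+4$ \emph{acoustic parameters}
\begin{equation}\label{par}
c_0,\ \gamma,\ \chi,\ \tau_q;\qquad \tau_j,\ \nu_j/\rho,\ G_j\quad(j=1,\dots,N).
\end{equation}
Lists that differ only in the numbering of the stresses are identified.

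Part of the analysis applies to any number of moments. By a \emph{moment system} we mean
\begin{equation}\label{moment}
\partial_tU+S\,\partial_xU+\Lambda U=0,
\end{equation}
with real symmetric matrices $S$ and $\Lambda\ge0$ such that
\begin{itemize}
\item an orthogonal matrix (the reflection) anticommutes with $S$ and commutes with $\Lambda$;
\item $\dim\ker\Lambda=3$, and the compression of $S$ to $\ker\Lambda$ has the eigenvalues $0,\pm c_0$ with $c_0>0$;
\item $\ker S\cap\ker\Lambda=\{0\}$.
\end{itemize}
The model \eqref{model} has this form in the variables
\[
U=\Big(\sqrt{p_\rho/\rho}\,\rho',\ \sqrt\rho\,v,\ \sqrt{\rho c_v/T}\,T',\ \sqrt{\tau_q/(\lambda T)}\,q,\ \sqrt{\tau_j/\nu_j}\,\Pi_j\Big).
\]
Then $\Lambda=\operatorname{diag}(0,0,0,1/\tau_q,1/\tau_j)$, and the reflection reverses $v$ and $q$. The third condition holds because $SU=0$ and $q=\Pi_j=0$ give successively $v=0$, $T'=0$ and $\rho'=0$.

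Related questions have been studied in other settings. In viscoelastic media without heat conduction, dispersion and attenuation are transforms of one positive measure \cite{SH}, and the identifiability of spring--dashpot networks is treated in \cite{MMS}. Withers \cite{W} and Grozdanov and Lemut \cite{GL} recover further modes from the \emph{complex} dispersion relation of one mode by analytic continuation, and we use this idea as well. In our problem only the real phase speed is given, sound is coupled to a thermal mode, and the coefficients themselves are sought.

\section{Experiments}

An experiment is idealized as the exact knowledge of the phase speed of plane sound waves on a frequency interval. For waves $e^{zt-\kappa x}$, the determinant $\det(z+\Lambda-\kappa S)$ is even in $\kappa$. It is therefore a polynomial $D(z,K)$ in $z$ and $K=\kappa^2$, which we call the \emph{dispersion polynomial}. We normalize it by
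\[
D(z,0)=z^3P(z),\qquad P(0)=1 .
\]
The zeros of $P$ are the negatives of the nonzero eigenvalues of $\Lambda$. If $\operatorname{rank}S=2m$, then $D$ has degree $m$ in $K$, and its leading coefficient is a constant multiple of $\det(z+\Lambda_0)$. Here $\Lambda_0$ is the compression of $\Lambda$ to $\ker S$, which is positive definite. As $z\to\infty$, the $m$ values of $z^2/K$ tend to the squares of the nonzero characteristic speeds. Irreducibility of $D$ is always understood in $\mathbb C[z,K]$.

By Rellich's theorem \cite[Ch.~II]{Kato}, the eigenvalues of a real symmetric matrix depending analytically on a real parameter can be labelled analytically. Exactly one eigenvalue of $\kappa S-\Lambda$ has the form $z=c_0\kappa+O(\kappa^2)$. Its inverse $\kappa(z)$ is the \emph{sound branch}. We continue it along the imaginary axis as far as it is analytic, and write
\[
\kappa(i\omega)=\alpha(\omega)+i\omega/v_{ph}(\omega),
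\]
where $\alpha$ is the absorption. A \emph{sound curve} is the restriction of $v_{ph}$ to an open interval in this range.

For the model \eqref{model}, put
\[
h=\frac{\tau_qz}{1+\tau_qz},\qquad h_j=\frac{\tau_jz}{1+\tau_jz},\qquad W=\frac{z^2}{K},\qquad \ell=\sqrt{\frac{\rho\lambda T}{\tau_q}} .
\]
Eliminating $\rho'$, $T'$ and $\Pi_j$ shows that $(v,q/\ell)$ is an eigenvector of $\operatorname{diag}(1,h)L(z)$ with eigenvalue $W$, where
\begin{equation}\label{L}
L(z)=\begin{pmatrix}a&b\\b&d\end{pmatrix}+\sum_jh_j\begin{pmatrix}x_j^2&x_jy_j\\x_jy_j&y_j^2\end{pmatrix},
\end{equation}
\begin{equation}\label{dict}
a=c_0^2,\quad d=\frac{\gamma\chi}{\tau_q},\quad b=\sqrt{\frac{(\gamma-1)a\chi}{\tau_q}},\quad
x_j=\sqrt{\frac{\nu_j}{\rho\tau_j}},\quad y_j=\frac{G_jd}{b}\,x_j .
\end{equation}
In particular $\gamma=ad/(ad-b^2)$. Since the $\tau_j$ are distinct, the pair $(\tau_q,L)$ is equivalent to the list \eqref{par}. The dispersion relation reads
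\begin{equation}\label{disp}
W^2-\sigma W+\Delta=0,\qquad \sigma=L_{11}+hL_{22},\qquad \Delta=h\det L,
\end{equation}
and we note that
\begin{equation}\label{low}
\sigma(0)=a,\qquad \Delta'(0)=a\chi .
\end{equation}
In polynomial form,
\[
D=QK^2-zBK+z^3P,\qquad P=(1+\tau_qz)\prod_j(1+\tau_jz),\quad B=P\sigma,\quad zQ=P\Delta,
\]
with $\deg B=N+1$, $\deg Q=N$ and $Q(0)\neq0$. The discriminant in $K$ is $z^2F$, where
\begin{equation}\label{F}
F=B^2-4zPQ=a^2\prod_{i=1}^{2N+2}(1+w_iz).
\end{equation}
This defines complex numbers $w_i$, some of which may be zero. By Gauss's lemma, $D$ is irreducible if and only if $P,B,Q$ have no common zero and $F$ is not a square.

\subsection{Speed and absorption of sound}

The usual Kramers--Kronig argument needs $\kappa$ to be analytic for $\operatorname{Re}z>0$. This can fail here, because the acoustic and thermal modes may meet in that half-plane; an example is given in the next subsection. The speed nevertheless determines the absorption.

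\begin{theorem}\label{abs}
Consider two systems, each of which is either a model \eqref{model}, with any $N$, or a moment system with irreducible $D$. If they share a sound curve, then they have the same sound branch, and hence the same absorption. If both dispersion polynomials are irreducible, then these polynomials coincide, and so do the nonzero relaxation rates and characteristic speeds.
\end{theorem}

\begin{proof}
Let $\kappa,\tilde\kappa$ be the sound branches. They are real for small real $z$, so $\kappa(i\omega)-\kappa(-i\omega)=2i\omega/v_{ph}$, and likewise for $\tilde\kappa$. The identity theorem gives, near $z=0$,
\begin{equation}\label{even}
\varphi(z):=\kappa(z)-\tilde\kappa(z)=\kappa(-z)-\tilde\kappa(-z).
\end{equation}
Let $\mathbb E$ be a finite Galois extension of $\mathbb C(z)$ containing these four algebraic functions. Let $H$ be the subgroup of its Galois group generated by the inertia groups of all places above the negative real axis. In other words, $H$ is generated by the local monodromies at points $z_0<0$, taken on all sheets. We use only the elementary ramification theory of function fields \cite[Ch.~3]{St}.

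\emph{Step 1: $H$ fixes $\varphi$.} For $z>0$, the roots $\kappa$ of the determinant are the reciprocals of the nonzero eigenvalues of
\[
(z+\Lambda)^{-1/2}S(z+\Lambda)^{-1/2}.
\]
This matrix is symmetric, analytic in $z$ and of constant rank. By Rellich's theorem, all roots are holomorphic near every $z>0$. Hence no conjugate of $\kappa(-z)$ or $\tilde\kappa(-z)$ branches at a negative point. So $H$ fixes these two functions, and by \eqref{even} it fixes $\varphi$.

\emph{Step 2: either $\kappa$ is rational, or some element of $H$ maps $\kappa$ to $-\kappa$.} Suppose first that $D$ is irreducible as a polynomial in $K$ over $\mathbb C(z)$. The norm of $K=\kappa^2$ is then the product of all the roots,
\[
\mathrm{const}\cdot z^3P(z)/\det(z+\Lambda_0).
\]
It grows like $z^{2m}$ at infinity and has order $3$ at zero. Its other zeros and poles are negative, and their orders add up to the odd number $2m-3$. So the norm has odd order at some $z_0<0$. This order is the sum of the valuations of $K$ at the places of $\mathbb C(z,K)$ above $z_0$, and thus one of these valuations is odd. That place ramifies in the quadratic extension $\mathbb C(z,\kappa)$. An inertia group above it therefore contains an element that fixes $K$ and reverses $\kappa$.

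The only other case is a model \eqref{model} with rational $K$. Then $K$ has a double zero at $0$, and its other zeros and poles are zeros of $P$ or $Q$, hence negative. If one of them has odd order, we conclude as before. Otherwise $\kappa$ is rational, has only negative poles, and is $O(z)$ at infinity.

\emph{Step 3: averaging.} By Step 2, the average of $\kappa$ over $H$ is either zero or the rational function just described. The same holds for $\tilde\kappa$. By Step 1, $\varphi$ equals its own average. Thus $\varphi$ is rational, has only negative poles, and is $O(z)$ at infinity. But $\varphi$ is even, so it has no poles and is constant. Since $\varphi(0)=0$, we obtain $\kappa=\tilde\kappa$.

Finally, two irreducible polynomials with the common root $K(z)$ are proportional, and the normalization makes them equal. The rates are read off from $P$, and the speeds from the limit $z\to\infty$.
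\end{proof}

\subsection{Determination of material parameters}

It remains to pass from $D$ to the coefficients.

\begin{theorem}\label{ident}
\begin{enumerate}
\item[(a)] Let a model \eqref{model} have irreducible $D$. At most $(N+1)4^N$ lists \eqref{par} with the same $N$ share a sound curve with it. They have the same $c_0$, the same $\chi$, and the same unordered collection of $N+1$ relaxation times. Each of them satisfies
\begin{equation}\label{sum}
\sum_{i=1}^{2N+2}\pm\sqrt{w_i-\tau_q}=\frac{2\sqrt{(\gamma-1)\chi}}{c_0}
\end{equation}
for suitable signs.
\item[(b)] Fix any $c_0>0$ and $\gamma>1$. Outside a closed set of measure zero in the other $3N+2$ parameters, $D$ is irreducible and the sound curve determines the list uniquely among those with the same $N$ and $\gamma$.
\item[(c)] If $N\ge2$, there are two different lists with the same $c_0,\gamma,\chi,\tau_q,\tau_j$ and the same irreducible $D$.
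\end{enumerate}
\end{theorem}

The proof turns the problem into the choice of one zero from each of several pairs, as in the spectral factorization of Fej\'er and Riesz \cite{Fejer}.

\begin{proof}
(a) By Theorem~\ref{abs}, the polynomial $\tilde D$ of a second model has the root $K(z)$, so $D$ divides $\tilde D$. Both are quadratic in $K$, so the quotient depends only on $z$. As $\deg\tilde P=\deg P$, the quotient is $1$. Hence $P,\sigma,\Delta$ and the $w_i$ are common to all these models. By \eqref{low}, so are $c_0$ and $\chi$.

There are at most $N+1$ choices for $\tau_q$ among the times given by $P$. Fix one, and set
\[
z=-\frac{\mu^2}{\tau_q(1+\mu^2)},\qquad \theta_j=\frac{\tau_j}{\tau_q},\qquad \zeta_j=1-\theta_j,\qquad E(\mu)=\prod_j(1+\zeta_j\mu^2).
\]
Then $h=-\mu^2$, $h_j=-\theta_j\mu^2/(1+\zeta_j\mu^2)$ and $P=E/(1+\mu^2)^{N+1}$. Introduce
\begin{equation}\label{f}
f(\mu)=L_{11}+2\mu L_{12}+\mu^2L_{22}
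=a+2b\mu+d\mu^2-\sum_j\frac{\theta_j\mu^2(x_j+y_j\mu)^2}{1+\zeta_j\mu^2}.
\end{equation}
The odd part of $f$ gives $L_{12}$. Its even part and $\sigma=L_{11}-\mu^2L_{22}$ give $L_{11}$ and $L_{22}$. So it suffices to count the possible functions $f$. They obey
\begin{equation}\label{fac}
f(\mu)f(-\mu)=(L_{11}-hL_{22})^2+4hL_{12}^2=\sigma^2-4\Delta=F/P^2 .
\end{equation}
The polynomial $n=fE$ has degree at most $2N+2$ and $n(0)=a$. Write it as
\[
n(\mu)=a\prod_{i=1}^{2N+2}(1+m_i\mu).
\]
After relabelling, \eqref{F} and \eqref{fac} give
\begin{equation}\label{m}
\tau_qm_i^2=w_i-\tau_q .
\end{equation}
Thus only the signs of the $m_i$ are unknown.

Each $L_{kl}E$ has degree at most $2N$ in $\mu$. The coefficients of $\mu^{2N+2}$ in $fE$ and in $\sigma E$ are therefore opposite, so $\prod_im_i$ is known. If this product is nonzero, it excludes half of the sign patterns. If it is zero, one sign is irrelevant. In both cases at most $2^{2N+1}$ polynomials $n$ remain, and their set is invariant under $\mu\mapsto-\mu$. The coefficient of $\mu$ gives $\sum_im_i=2b/a>0$, which leaves at most $4^N$ of them. With \eqref{dict} and \eqref{m}, this last identity is \eqref{sum}.

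\smallskip
\emph{A construction.} Fix distinct $\tau_j<\tau_q$ and put $\mu_j=i/\sqrt{\zeta_j}$. For every real polynomial $n$ of degree at most $2N+2$, the function $n/E$ has the form \eqref{f} with real $a,b,d,x_j,y_j$. To see this, solve
\begin{equation}\label{res}
\frac{\theta_j}{\zeta_j}(x_j+y_j\mu_j)^2=\frac{n(\mu_j)}{\prod_{k\ne j}(1-\zeta_k/\zeta_j)}
\end{equation}
for real $x_j\geq0$ and $y_j$. This matches all poles, and the remainder is a polynomial of degree at most two. The numbers $a,b,d$ depend continuously on $n$. We apply the construction to
\begin{equation}\label{test}
n=a(1+2\beta\mu+\delta\mu^2)\,n_1(\mu),\qquad \beta>0,\quad\delta>\beta^2,
\end{equation}
where $n_1$ has degree $2N$ and $n_1(0)=1$. As $n_1\to E$, we have, locally uniformly in $\beta$ and $\delta$,
\[
x_j,y_j\to0,\qquad b\to a\beta,\qquad d\to a\delta,\qquad \gamma\to\delta/(\delta-\beta^2).
\]
Here $m_{1,2}=\beta\pm i\sqrt{\delta-\beta^2}$, and the other $m_i$ tend to $\pm i\sqrt{\zeta_j}$.

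If the vectors $(x_j,y_j)$ are small and nonzero, then $B$ and $P$ have no common zero. Indeed, the residue of $\sigma$ at $z=-1/\tau_j$ is a nonzero multiple of $x_j^2+y_j^2/\zeta_j$. Its residue at $z=-1/\tau_q$ is a nonzero multiple of $L_{22}(-1/\tau_q)$, which is close to $d$.

\smallskip
(b) With $a$ and $\gamma$ fixed, use the coordinates $\tau_q,\tau_j,d>0$ and $x_j,y_j\in\mathbb R$. The lists \eqref{par} correspond diffeomorphically to an open part of this connected domain. Consider
\begin{align*}
Z_*&=B(-1/\tau_q)\prod_jB(-1/\tau_j),\qquad
Z_0=\prod_{i<k}(m_i^2-m_k^2)^2\prod_{I}\sum_{i\in I}m_i,\\
Z_k&=\prod_{\varepsilon\in\{\pm1\}^{2N+2}}\Big(\sqrt{\tau_q}\sum_im_i-\sum_i\varepsilon_i\sqrt{w_i-\tau_k}\Big),\qquad k=1,\dots,N,
\end{align*}
where $I$ runs through the nonempty proper subsets of indices. By \eqref{m}, $Z_0$ and $Z_k$ are symmetric polynomials in the $m_i$. All these functions are therefore real analytic on the domain.

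Suppose that none of them vanishes. Then $B$ and $P$ are coprime and $F$ has a simple zero, so $D$ is irreducible. Take a second list with the same $\gamma$ and the same sound curve. By (a), it has the same right-hand side in \eqref{sum}. Its heat flux relaxation time cannot be $\tau_k$, because $Z_k\ne0$. It is thus $\tau_q$, and the second list arises by reversing a set $I$ of the $m_i$ without changing their sum. Since $Z_0\ne0$ and $\sum_im_i>0$, the set $I$ is empty, and the lists agree.

It remains to show that none of the functions vanishes identically. For $Z_*$ this was shown in the construction.

For $Z_0$, choose $n_1$ in \eqref{test} close to $E$, such that no nonempty subset of its $2N$ numbers $m_i$ has zero sum. This is a generic condition on its coefficients. By the intermediate value theorem, $\beta$ can then be adjusted to give the prescribed $\gamma$, while staying near a fixed positive value. A subset containing $m_1$ or $m_2$ has a sum with positive real part. The $m_i$ are also distinct. Hence $Z_0\neq0$.

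For $Z_k$, take all $x_j=y_j=0$. Then $w_1,w_2$ are independent of the $\tau_j$, and the other $w_i$ are the $\tau_j$, each taken twice. Let $\tau_k\to\infty$. Two of the square roots vanish, and each of the others is $\pm i\sqrt{\tau_k}+O(\tau_k^{-1/2})$. Every signed sum thus tends to zero or to infinity, whereas $\sqrt{\tau_q}\sum_im_i$ is a fixed positive number. So $Z_k\ne0$ for large $\tau_k$.

The zero set of a nonzero analytic function on a connected domain is closed and has measure zero, which proves (b).

\smallskip
(c) In \eqref{test} take $n_1=E\pm\epsilon\mu^3$, with small $\epsilon>0$ and $\delta\notin\{\zeta_1,\dots,\zeta_N\}$. The right-hand side of \eqref{res} is then not real, so $x_j\ne0$ and both models are admissible. They are different, because their functions $f$ differ. They have the same $a$, the same $b$ and the same product $f(\mu)f(-\mu)$.

Taking absolute values in \eqref{res} shows that they have the same $x_j^2+y_j^2/\zeta_j$. Their functions $\sigma$, which are even in $\mu$, therefore have the same principal parts. They also have the same value $a$ at $\mu=0$ and the same leading term $-a\delta\mu^2$ at infinity, so they coincide. By \eqref{fac} the functions $\Delta$ coincide as well, and then \eqref{low} and \eqref{dict} give equal $\chi$ and $\gamma$. Finally, $w_1$ and $w_2$ are nonreal conjugates, and the other $w_i$ are close to the $\tau_j$. Hence $F$ has simple zeros, and $D$ is irreducible.
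\end{proof}

The last example also shows the obstruction to the Kramers--Kronig argument. For $\delta>1+2\beta^2$ we have $\operatorname{Re}w_1<0$. The acoustic and thermal roots are then exchanged around the point $z=-1/w_1$ of the right half-plane.

\subsection{Density and frequency--pressure dependence}

Let $\rho$ vary in an interval at fixed $T$, and let the coefficients be continuous in $\rho$. Let $\Omega(\rho)$ and $C(\rho)$ be positive continuous functions. We say that the speed of sound \emph{scales} if
\begin{equation}\label{scal}
v_{ph}(\omega,\rho)=C(\rho)\,\mathcal V\big(\omega/\Omega(\rho)\big)
\end{equation}
for some function $\mathcal V$ and all $\omega/\Omega$ in a fixed interval. The $\omega/p$ scaling of \cite{K} is the case $\Omega=p$ with constant $C$.

\begin{theorem}\label{scaling}
Suppose that $D$ of the model \eqref{model} is irreducible at one density at least. Then \eqref{scal} holds if and only if
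\begin{equation}\label{groups}
\frac{c_0}{C},\quad\gamma,\quad\frac{\Omega\chi}{C^2},\quad\Omega\tau_q,\quad\Omega\tau_j,\quad\frac{\Omega\nu_j}{\rho C^2},\quad G_j
\end{equation}
are independent of $\rho$. In particular, the $\omega/p$ scaling holds if and only if $c_0$ and $\gamma$ are constant along the isotherm and
\begin{equation}\label{law}
\tau_q,\tau_j\propto\frac1p,\qquad \nu_j\propto\frac\rho p,\qquad \lambda\propto\frac{\rho c_v}{p},\qquad g_j\propto\frac1{p_T}.
\end{equation}
\end{theorem}

\begin{proof}
Measure time in units of $1/\Omega$ and velocity in units of $C$. The numbers \eqref{groups} are then the acoustic parameters, and \eqref{scal} states that the rescaled models share a sound curve. This holds if the parameters are constant. Conversely, if the curve is shared, Theorem~\ref{ident}(a) confines the parameters to a finite set. Being continuous on an interval, they are constant.
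\end{proof}

The same rescaling and Theorem~\ref{abs} give a necessary condition for any moment system whose $D$ is irreducible at each density. Under \eqref{scal}, all its relaxation rates are proportional to $\Omega$, and all its characteristic speeds to $C$.

We can now decide which equations of state allow the scaling.

\begin{corollary}\label{eos}
Let the equation of state be smooth on a rectangle in the $(\rho,T)$ plane. Suppose that on every isotherm $D$ is irreducible somewhere and \eqref{scal} holds with $C$ independent of $\rho$. Then
\[
p=\rho(RT+e_1)+p_0,\qquad c_v=c_v(T),
\]
with constants $R,e_1,p_0$. If the rectangle extends to $\rho=0$ and the specific internal energy has a finite limit there, the gas is ideal. For $\Omega=p$, the coefficients $\lambda$ and $\nu_j$ are then independent of $\rho$, and the relaxation times and the couplings \eqref{recip} are proportional to $1/\rho$.
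\end{corollary}

\begin{proof}
By Theorem~\ref{scaling}, $p_\rho=c_0^2/\gamma$ and $Tp_T^2/(\rho^2c_v)=c_0^2-p_\rho$ depend only on $T$. Denote them by $A_1(T)$ and $M(T)>0$. Then
\[
p=A_1\rho+A_0(T),\qquad c_v=\frac TM\Big(A_1'+\frac{A_0'}\rho\Big)^2 .
\]
The Maxwell relation $\partial_\rho c_v=-Tp_{TT}/\rho^2$ becomes
\[
\frac2M\Big(\frac{A_1'A_0'}{\rho^2}+\frac{A_0'^{\,2}}{\rho^3}\Big)=\frac{A_1''}{\rho}+\frac{A_0''}{\rho^2}.
\]
The terms in $\rho^{-3}$ and $\rho^{-1}$ give $A_0'=0$ and $A_1''=0$, which proves the first statement. Integrating $\rho^2\partial_\rho e=p-Tp_T$ yields $e=e_0(T)+e_1\ln\rho-p_0/\rho$. A finite limit at $\rho=0$ requires $e_1=p_0=0$. The rest follows from \eqref{law}.
\end{proof}

If the speed is divided by the equilibrium sound speed at the same density, that is, if $C=c_0$, then \eqref{groups} restricts the equation of state only through $\partial_\rho\gamma=0$. For the van der Waals gas $p=\rho RT/(1-b_0\rho)-a_0\rho^2$, one finds
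\[
\gamma-1=\frac{R/c_v}{1-2a_0\rho(1-b_0\rho)^2/(RT)},\qquad c_v=c_v(T).
\]
An excluded volume alone is thus compatible with scaling. Any attraction $a_0>0$ rules it out in the irreducible case, whatever $\Omega$, $C$ and the coefficients are.

Irreducibility cannot be dropped from Theorem~\ref{scaling}, even for an ideal gas.

\begin{proposition}\label{split}
Put $\Gamma=(\gamma-1)\chi+\sum_j\nu_j/\rho$, and suppose that
\begin{equation}\label{becker}
G_j=\frac{c_0^2(\tau_j-\tau_q)}{\gamma\chi},\qquad
c_0^2\sum_j\frac{\nu_j}{\rho}(\tau_q-\tau_j)=(\gamma-1)\chi(\gamma\chi-\Gamma).
\end{equation}
Then the sound branch is given by
\begin{equation}\label{maxw}
\frac{z^2}{\kappa^2}=c_0^2+\frac{\Gamma z}{1+\tau_qz}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{dict}, the two conditions read
\[
y_j=-\frac ab\,\zeta_jx_j,\qquad
d-\frac{b^2}a=\sum_j\theta_jx_j^2\Big(1+\frac{a^2}{b^2}\zeta_j\Big).
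\]
Let $V=(1,bh/a)$. Since $h_j=\theta_jh/(1-\zeta_jh)$, the first condition gives $h_j(x_j+y_jV_2)=\theta_jx_jh$. Hence
\[
(LV)_1=a+h\Big(\frac{b^2}a+\sum_j\theta_jx_j^2\Big),\qquad
(LV)_2=b+h\Big(\frac{bd}a+\sum_j\theta_jx_jy_j\Big).
\]
The second condition states that $(LV)_2=(b/a)(LV)_1$. So $V$ is an eigenvector of $\operatorname{diag}(1,h)L$ with eigenvalue $(LV)_1$. This eigenvalue is the right-hand side of \eqref{maxw} and equals $c_0^2$ at $z=0$.
\end{proof}

Now take an ideal gas with $N=2$, and let $\tau_q$ and $\Gamma$ be proportional to $1/\rho$. Choose for $\rho\chi$ an \emph{arbitrary} continuous function of $\rho$ that stays sufficiently close to the constant $\rho\Gamma/\gamma$. Choose positive continuous $\nu_1,\nu_2$ with sum $\rho\Gamma-(\gamma-1)\rho\chi$. The second equation of \eqref{becker} is a single linear condition, and it can be met by distinct positive $\tau_1,\tau_2$ depending continuously on $\rho$. The first equation fixes the couplings.

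By \eqref{maxw}, both the speed and the absorption per wavelength then depend only on $\omega/p$. Yet $\lambda=\gamma c_v\rho\chi$ and the viscosities vary with the density, and the second law is satisfied. So the necessity stated in \cite{K,KRJ} does not hold without a further hypothesis. When all relaxation times vanish, \eqref{becker} reduces to $\chi=\sum_j\nu_j/\rho$. This is Becker's classical case, in which the Navier--Stokes--Fourier dispersion relation is known to factorize \cite{Becker,Truesdell}.

\subsection{Comparison of the models and conclusions}

The 14-moment theory of RET \cite{Arima,RS} describes an ideal gas with $\hat c=c_v/R>3/2$. In the sign convention of \eqref{model}, it is the case $N=2$ with
\[
\lambda=(1+\hat c)Rp\,\tau_q,\quad \nu_d=\tfrac43p\,\tau_d,\quad
\nu_s=\Big(\tfrac23-\tfrac1{\hat c}\Big)p\,\tau_s,\quad g_d=g_s=\frac1{(1+\hat c)p}.
\]
This theory has no exceptional cases.

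\begin{proposition}\label{ret}
For all positive $\tau_q$ and $\tau_d\ne\tau_s$, the 14-moment dispersion polynomial is irreducible. Within this theory, for a given gas and state, any sound curve determines $\tau_q,\tau_d,\tau_s$ uniquely, and with them the bulk viscosity.
\end{proposition}

\begin{proof}
Use units with $RT=1$, and put $\xi^2=1-1/\gamma$. Then \eqref{dict} gives $a=d=\gamma$ and $y_j/x_j=b/a=\xi$. Consequently
\[
\sigma=\Phi+h(1+\xi^2\Phi),\qquad \Delta=h\Phi,\qquad
\Phi=\gamma+\tfrac43h_d+\Big(\tfrac23-\tfrac1{\hat c}\Big)h_s .
\]
The polynomial $Q$ does not vanish at $-1/\tau_d$ or $-1/\tau_s$. If $-1/\tau_q$ is a different point, then either $\Phi\ne0$ and $Q\ne0$ there, or $\Phi=0$ and $B\ne0$ there. Thus $P,B,Q$ have no common zero.

For $X=1/W$, equation \eqref{disp} becomes
\begin{equation}\label{X}
(X-1/h)(X-1/\Phi)=\xi^2X .
\end{equation}
The function $\Phi$ has two simple negative zeros, at which $\Phi'>0$. So $1/\Phi$ is a constant plus two simple fractions with positive residues.

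Suppose that the roots of \eqref{X} are rational. They are bounded at infinity. Their sum is $1/h+1/\Phi+\xi^2$, and their product $1/(h\Phi)$ has at most simple poles. Each pole of the sum therefore belongs, with its residue, to exactly one root, and the roots have no other poles. Let $X$ be the root with the pole at $0$. Then $X-1/h$ is a constant plus simple fractions with negative poles and positive residues, so it is nonincreasing for $z\ge0$. But by \eqref{X} it equals $\xi^2X/(X-1/\Phi)$, which tends to $\xi^2$ as $z\downarrow0$ and exceeds $\xi^2$ for small $z>0$. This contradiction proves irreducibility.

By Theorem~\ref{abs}, the sound curve determines $\Delta$. The value $\Delta'(0)=\gamma\tau_q$ gives $\tau_q$, and then $\Phi=\Delta/h$ gives the other two times. These cannot be interchanged, because $\frac23-\frac1{\hat c}<\frac43$.
\end{proof}

NET-IV is less rigid. For $N=2$ and irreducible $D$, at most $48$ parameter sets share a sound curve, and the equation of state almost always selects one of them.

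The reciprocity \eqref{recip} is essential for this. Without it, the model of \cite{K} has ten dissipative coefficients: three transport coefficients, three times and four couplings. Once $c_0$ is fixed, the polynomials $P,B,Q$ contain only nine free numbers. By the constant rank theorem, each point of an open dense set of coefficients then lies on a curve of models with the same $D$.

The couplings tabulated in \cite{K} and \cite{KRJ} have $\alpha_{12}\alpha_{21}>0$ and $\beta_{12}\beta_{21}>0$, while \eqref{recip} makes these products nonpositive. Those fits would have to be repeated within the admissible class before the present results could be applied to them.

\section{Summary}

For the admissible generalized Navier--Stokes--Fourier model, the speed of sound on any frequency interval determines the absorption. If the dispersion polynomial is irreducible, it also determines the acoustic parameters up to finitely many alternatives, which arise from the choice of $\tau_q$ and of the signs in \eqref{m}. With a known equation of state the parameters are unique for almost every model, though not for every one. Within the 14-moment theory they are always unique.

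This turns the scaling conditions of \cite{K} into an equivalence, valid for any equation of state. In the irreducible case, exact $\omega/p$ scaling on all isotherms down to zero density forces a gas with a finite zero-density energy to be ideal, and forces the density dependence assumed there. The reducible family \eqref{becker} shows that these conditions can fail otherwise.

The results concern exact data for linear plane waves. We have not estimated the sensitivity to measurement errors, classified all reducible models, or treated the parabolic terms of the full NET-IV theory.

\end{document}
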